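\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\LL}{\mathcal L}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}

\title[Weighted moments of prime ideals in short intervals]{A short proof of the lower bounds on weighted moments of prime ideals in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
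De la Bret\`eche and Kuperberg showed, under GRH and Artin's conjecture, that weighted moments of prime ideals with norms in short intervals are at least Gaussian. We give a short proof, starting from the standard properties of Artin $L$-functions. Multiple zeroes need no separate treatment, and a factor $n!$ disappears from the error term for the $n$th moment.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Goldston and Montgomery \cite{GM} predicts the mean square of the error in the prime number theorem for short intervals. It is the case $n=2$ of the later conjecture of Montgomery and Soundararajan \cite{MS} that
\[
\frac1X\int_X^{2X}\big(\psi(x+\delta X)-\psi(x)-\delta X\big)^n\dd x=(\mu_n+o(1))\big(\delta X\log(\delta^{-1})\big)^{n/2}
\]
for $X^{-1}(\log X)^{1+\varepsilon}\le\delta\le X^{-\varepsilon}$. Here $\psi$ is Chebyshev's function, and $\mu_{2m}=(2m)!/(2^mm!)$ and $\mu_{2m+1}=0$ are the moments of a standard Gaussian. A version of the variance conjecture for prime elements of a number field is due to Kuperberg, Rodgers and Roditty-Gershon \cite{KRR}.

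Assuming the Riemann Hypothesis, de la Bret\`eche and Fiorilli \cite{BF} bounded weighted even moments from below by the predicted values. Their weights make every term in the expansion over zeroes nonnegative. De la Bret\`eche, Fiorilli and Jouve \cite{BFJ} applied this idea to the Chebotarev density theorem, and de la Bret\`eche and Kuperberg \cite{BK} combined the two works to treat prime ideals whose norms lie in a short interval. The purpose of this note is to simplify the proof of the main theorem of \cite{BK}.

Let $K/\Q$ be a Galois extension with group $G$, degree $n_K$, absolute discriminant $\Delta_K$ and root discriminant $\rd_K:=\Delta_K^{1/n_K}$. Write $\widehat\eta(\xi):=\int_\R\eta(u)\e^{-2\pi i\xi u}\dd u$ and $\LL_\eta(w):=\int_\R\eta(u)\e^{wu}\dd u$. The class $\mathcal E_\kappa$ consists of the even differentiable functions $\eta:\R\to\R$ with
\[
\eta(u),\eta'(u)\ll\e^{-\kappa|u|},\qquad\widehat\eta(0)>0,\qquad0\le\widehat\eta(\xi)\ll(|\xi|+1)^{-1}(\log(|\xi|+2))^{-2-\kappa}.
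\]
Let $\Phi$ be a nontrivial, even, bounded, integrable function with $\Phi\ge0$ and $\widehat\Phi\ge0$. With $\Lambda_K$ the von Mangoldt function on the ideals of $\mathcal O_K$, the weighted count of prime ideals and its centered version are
\begin{align*}
\psi_{\eta,K}(x,\delta)&:=\sum_{\mathfrak n}\frac{\Lambda_K(\mathfrak n)}{(N\mathfrak n)^{1/2}}\,\eta\Big(\delta^{-1}\log\frac{N\mathfrak n}x\Big),\\
D(t)&:=\psi_{\eta,K}(\e^t,\delta)-\delta\e^{t/2}\LL_\eta(\delta/2)+\delta\widehat\eta(0)\ord_{s=1/2}\zeta_K(s).
\end{align*}
For $X>1$, the moments in question are
\[
M_{n,K}(X,\delta;\eta,\Phi):=\langle D^n\rangle,\qquad\text{where}\quad\langle f\rangle:=\frac1{(\log X)\int_0^\infty\Phi}\int_0^\infty\Phi\Big(\frac t{\log X}\Big)f(t)\dd t.
\]
We abbreviate
\[
\ell:=\log(\delta^{-1}),\qquad\alpha:=\int_\R\widehat\eta(\xi)^2\dd\xi,\qquad\beta:=\int_\R\widehat\eta(\xi)^2\log|\xi|\dd\xi.
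\]
If $\ff(\chi)$ is the Artin conductor of $\chi$ and $z(\chi):=\ord_{s=1/2}L(s,\chi)$, we also set
\[
\lambda_j:=\sum_{\chi\in\Irr(G)}\chi(1)^j,\qquad q_3:=\sum_{\chi\in\Irr(G)}\chi(1)^2\log\ff(\chi),\qquad z_3:=\sum_{\chi\in\Irr(G)}\chi(1)^2z(\chi).
\]
Constants may depend on $\eta$ and $\kappa$, and on nothing else unless this is indicated.

\begin{theorem}\label{thm:main}
Assume Artin's holomorphy conjecture and GRH for $K/\Q$. Let $0<\kappa<\frac12$ and $\eta\in\mathcal E_\kappa$. There are constants $\delta_\eta,C_\eta>0$ such that for $0<\delta\le\delta_\eta/\rd_K$ there is a number $V=V(K;\eta,\delta)$ with
\begin{equation}\label{eq:V}
V=\delta\big(\lambda_3(\alpha\ell+\beta)+\alpha q_3\big)-\delta^2\widehat\eta(0)^2z_3+O(\lambda_3\delta^2),\qquad V\asymp\lambda_3\delta\ell,
\end{equation}
for which, uniformly in $n\ge1$ and $X>1$,
\begin{equation}\label{eq:main}
(-1)^nM_{n,K}(X,\delta;\eta,\Phi)\ge\mu_nV^{n/2}\max\Big\{0,\,1-C_\eta\frac{n^2\delta}{\ell}\frac{\lambda_5}{\lambda_3^2}\Big\}+O_\Phi\Big(\frac{\delta(C_\eta n_K\ell)^n}{\log X}\Big).
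\end{equation}
\end{theorem}

Lowering $V$ slightly gives \cite[Theorem 1.1]{BK} in its original form, with $n^2$ where that theorem has $n^2n!$.

\begin{corollary}\label{cor:BK}
Under the same hypotheses, there are constants $c_\eta,\delta'_\eta,C'_\eta>0$ and a function
\[
V_0=\delta\big(\lambda_3(\alpha\ell+\beta)+\alpha q_3-\alpha z_3\big)+O(\lambda_3\delta^2)
\]
such that for $\delta\le\delta'_\eta\rd_K^{-c_\eta}$ and all $n\ge1$,
\[
(-1)^nM_{n,K}(X,\delta;\eta,\Phi)\ge\mu_nV_0^{n/2}\Big\{1+O\Big(\frac{n^2\delta}{\ell}\frac{\lambda_5}{\lambda_3^2}\Big)\Big\}+O_\Phi\Big(V_0^{n/2}\Big(\frac{C'_\eta n_K^2\ell}{\lambda_3}\Big)^{n/2}\frac{\delta^{1-n/2}}{\log X}\Big).
\]
For fixed $m\ge1$ and $\delta\to0$, it follows that $M_{2m,K}\ge(1+o(1))\mu_{2m}V_0^m$ provided that
\begin{equation}\label{eq:range}
(n_K^2\ell/\lambda_3)^m\,\delta^{1-m}=o(\log X).
\end{equation}
For fixed $K$ and $X\to\infty$, this holds if $m=1$ and $\ell=o(\lambda_3\log X)$, or if $m\ge2$ and
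\begin{equation}\label{eq:rangeBK}
\delta^{-1}=o\bigg(\Big(\frac{\lambda_3^m\log X}{n_K^2(\log(\lambda_3\log X))^m}\Big)^{1/(m-1)}\bigg).
\end{equation}
\end{corollary}

Three conventions should be noted in comparing with \cite{BK}. The boundedness of $\Phi$ is used there tacitly, and the last two ranges rely on the standing assumption there that $K$ is fixed. The remark in Section \ref{sec:proof} explains why these two conventions are needed. Also, the definition of $q_3$ in \cite{BK} multiplies $\ff(\chi)$ by $2^{-2r_2\chi(1)}$. This factor comes from the complex places of the base field in \cite[Lemma 3.4]{BK}, so it equals $1$ over $\Q$.

We keep the positivity argument of \cite{BF} and replace the three laborious steps around it.

The main change concerns multiple zeroes. In \cite[Section 5]{BK}, tuples of zeroes are sorted by character, the characters are separated according to their Frobenius--Schur indicator, and the combinatorial estimates of \cite{BFJ} are applied to each. We instead put the zeroes of all the Artin $L$-functions in a single weighted list, and pair off \emph{positions in the list} rather than ordinates. It then does not matter whether ordinates coincide, and one union bound suffices. The resulting Lemma \ref{lem:pairs} is a version for lists of the inequality proved for $\zeta$ in \cite[Lemma 2.3]{BF}.

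The other two changes concern the archimedean term of the explicit formula. For the variance, we write it in its familiar form as an integral against $\Gamma'/\Gamma$ (compare \cite[Theorem 5.12]{IK}), and observe that the error in Stirling's formula is integrable. This replaces the dissection into three ranges and the evaluation of three constants in \cite[Lemma 3.4]{BK}. For the remainder in the formula for $D(t)$, the triangle inequality in a suitable norm replaces the pointwise case analysis of \cite[Lemma 3.3]{BK}. We also include a short proof of the explicit formula, so that no result of \cite{BF,BFJ,BK} is assumed.

\section{Background and notation for Artin $L$-functions}

From now on we assume Artin's conjecture and GRH. The following facts can be found in \cite[Chapter VII, \S\S10--12]{N} and \cite[\S5.13]{IK}. Let $\chi$ be a character of $G$, possibly reducible, containing the trivial character $\epsilon_\chi\le\chi(1)$ times. For $\re s>1$,
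\[
-\frac{L'}L(s,\chi)=\sum_{k\ge2}\frac{\Lambda_\chi(k)}{k^s},\qquad|\Lambda_\chi(k)|\le\chi(1)\log k.
\]
Put $\Gamma_\R(s):=\pi^{-s/2}\Gamma(s/2)$. For suitable integers $d_\pm\ge0$ with $d_++d_-=\chi(1)$, the function
\[
L^*(s,\chi):=(s(s-1))^{\epsilon_\chi}\Gamma_\chi(s)L(s,\chi),\qquad\Gamma_\chi(s):=\ff(\chi)^{s/2}\Gamma_\R(s)^{d_+}\Gamma_\R(s+1)^{d_-},
\]
is entire of order one, and $|L^*(s,\chi)|=|L^*(1-\bar s,\chi)|$. We write its zeroes as $\frac12+i\gamma_\chi$ and always count them with multiplicity. The $\gamma_\chi$ are real, and the $\gamma_{\bar\chi}$ are their negatives. The regular character has degree $n_K$ and conductor $\Delta_K$, and
\begin{equation}\label{eq:factor}
\zeta_K(s)=L(s,\reg)=\prod_{\chi\in\Irr(G)}L(s,\chi)^{\chi(1)}.
\end{equation}

The exponent of a prime in $\ff(\chi)$ is $|G_0|^{-1}\sum_{i\ge0}\sum_{1\ne\sigma\in G_i}(\chi(1)-\chi(\sigma))$, where the $G_i$ are its ramification groups. Each summand has modulus at most $2\chi(1)$, and equals $n_K$ when $\chi=\reg$. This gives a bound of Fiorilli and Jouve (see \cite[Lemma 3.1]{BFJ}):
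\begin{equation}\label{eq:cond}
0\le\log\ff(\chi)\le2\chi(1)\log\rd_K.
\end{equation}

For $\re w\ge0$, set
\[
\omega_\chi(w):=2\re\frac{\Gamma_\chi'}{\Gamma_\chi}\Big(\frac12+w\Big)=\log\frac{\ff(\chi)}{\pi^{\chi(1)}}+d_+\re\frac{\Gamma'}\Gamma\Big(\frac14+\frac w2\Big)+d_-\re\frac{\Gamma'}\Gamma\Big(\frac34+\frac w2\Big).
\]
Gauss's formula $\frac{\Gamma'}\Gamma(s)=\int_0^\infty\big(\frac{\e^{-2x}}x-\frac{2\e^{-2sx}}{1-\e^{-2x}}\big)\dd x$ yields
\begin{equation}\label{eq:gauss}
\omega_\chi(w)=\omega_\chi(0)+\int_0^\infty(2-2\re\e^{-wx})W_\chi(x)\dd x,\qquad W_\chi(x):=\frac{d_+\e^{-x/2}+d_-\e^{-3x/2}}{1-\e^{-2x}}.
\end{equation}
Stirling's formula $\frac{\Gamma'}\Gamma(s)=\log s-\frac1{2s}+O(|s|^{-2})$ yields
\begin{equation}\label{eq:stirling}
\omega_\chi(w)\ll\log\ff(\chi)+\chi(1)\log(2+|w|),\qquad\int_\R\Big|\omega_\chi(ir)-\log\ff(\chi)-\chi(1)\log\frac{|r|}{2\pi}\Big|\dd r\ll\chi(1).
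\end{equation}
For the second bound, note that if $s=a+ir/2$ with $a\in\{\frac14,\frac34\}$ and $|r|\ge1$, then both $\log|s|-\log|r/2|$ and $\re(1/s)$ are $O(r^{-2})$.

By Hadamard's factorization theorem, $\re({L^*}'/L^*)(s,\chi)$ and $\sum_{\gamma_\chi}\re(s-\frac12-i\gamma_\chi)^{-1}$ differ by a constant. Both vanish on the critical line away from the zeroes, so they are equal. At $s=\frac32+ir$ this reads
\begin{equation}\label{eq:hadamard}
\sum_{\gamma_\chi}\frac2{1+(r-\gamma_\chi)^2}=2\epsilon_\chi\re\Big(\frac1s+\frac1{s-1}\Big)+\omega_\chi(1+ir)-2\re\sum_{k\ge2}\frac{\Lambda_\chi(k)}{k^s}.
\end{equation}
Taking $r=0$ gives $z(\chi)\ll\chi(1)+\log\ff(\chi)$, and hence by \eqref{eq:cond},
\begin{equation}\label{eq:z}
0\le z_3\ll\lambda_3(1+\log\rd_K).
\end{equation}

\section{The explicit formula and two estimates}

It is well known from work on discriminant bounds (see \cite{O}) that identities like \eqref{eq:hadamard} are special cases of Weil's explicit formula. We recover the general case by integrating over $r$. Another route from Hadamard products to explicit formulas is given in \cite{MP}.

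\begin{lemma}[Weil's explicit formula]\label{lem:weil}
Let $F:\R\to\R$ be differentiable, with $F(u),F'(u)\ll_F\e^{-2|u|}$. Then
\begin{equation}\label{eq:weil}
\sum_{\gamma_\chi}\LL_F(i\gamma_\chi)=\epsilon_\chi\big(\LL_F(\tfrac12)+\LL_F(-\tfrac12)\big)+A_\chi(F)-\sum_{k\ge2}\frac{\Lambda_\chi(k)F(\log k)+\overline{\Lambda_\chi(k)}F(-\log k)}{k^{1/2}},
\end{equation}
where the sums converge absolutely and
\[
A_\chi(F):=\omega_\chi(0)F(0)+\int_0^\infty\big(2F(0)-F(x)-F(-x)\big)W_\chi(x)\dd x.
\]
\end{lemma}

\begin{proof}
For $F_r(u):=\e^{-|u|-iru}$ we have $\LL_{F_r}(w)=(1+ir-w)^{-1}+(1-ir+w)^{-1}$, and $A_\chi(F_r)=\omega_\chi(1+ir)$ by \eqref{eq:gauss}. So \eqref{eq:weil} for $F_r$ is exactly \eqref{eq:hadamard}.

The function $\e^{|u|}F(u)$ is Lipschitz, and it and its derivative lie in $L^1\cap L^2$. By Plancherel's theorem and Fourier inversion, $F=\int_\R c(r)F_r\dd r$ with $\int_\R(1+r^2)|c(r)|^2\dd r<\infty$. In particular $c(r)\log(2+|r|)$ is integrable, by Cauchy--Schwarz. Now multiply \eqref{eq:weil} for $F_r$ by $c(r)$ and integrate. Fubini's theorem applies: the sum over zeroes and the integral in $A_\chi(F_r)$ have nonnegative terms and are $O_\chi(\log(2+|r|))$ by \eqref{eq:gauss}--\eqref{eq:hadamard}, while the other sums and integrals converge absolutely, uniformly in $r$.
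\end{proof}

In what follows we suppose that $\delta\le\kappa/(4\rd_K)$. Then $\ell\ge1$, and
\begin{equation}\label{eq:small}
\log\ff(\chi)\le2\chi(1)\ell,\qquad\sum_{k\ge2}|\Lambda_\chi(k)|\,k^{-\kappa/(2\delta)}\ll\chi(1)2^{-\kappa/(2\delta)}\ll\chi(1)\delta.
\end{equation}
Define
\[
g(u):=\eta(u/\delta),\qquad h(r):=\LL_g(ir)=\delta\widehat\eta\Big(\frac{\delta r}{2\pi}\Big),\qquad Z(t):=\sum_{\gamma_\reg\ne0}h(\gamma_\reg)\e^{i\gamma_\reg t}.
\]
The function $h$ is even with $0\le h\ll\delta$, and $\LL_g(\pm\frac12)=\delta\LL_\eta(\delta/2)\ll\delta$. We first show that $D$ is close to $-Z$ in the norm
\[
\|f\|:=\sup_{t\ge0}|f(t)|+\delta^{-1}\int_0^\infty|f(t)|\dd t.
\]

\begin{lemma}\label{lem:remainder}
The series $Z$ converges absolutely. With $E:=D+Z$, we have $\|E\|\ll n_K\ell$ and $\sup|Z|\ll n_K\ell$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:weil} with $\chi=\reg$ and $F(u)=g(u-t)$ gives the convergence, together with
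\[
E(t)=\e^{-t/2}\LL_g(\tfrac12)-\psi_{\eta,K}(\e^{-t},\delta)+\omega_\reg(0)g(t)+\int_0^\infty\big(2g(t)-g(t-x)-g(t+x)\big)W_\reg(x)\dd x.
\]
For $t\ge0$ the first two terms are $O(n_K\delta\e^{-t/2})$ by \eqref{eq:small}, so they have norm $O(n_K)$. Every translate of $g$ has norm $O(1)$, and every translate of $g'$ has norm $O(1/\delta)$. Hence $\|g-g(\cdot\pm x)\|\ll\min(1,x/\delta)$. Since $\omega_\reg(0)\ll n_K\ell$ and $W_\reg(x)\le n_K(1+1/x)\e^{-x/2}$, the triangle inequality gives
\[
\|E\|\ll n_K\ell+n_K\int_0^\infty\min\Big(1,\frac x\delta\Big)\Big(1+\frac1x\Big)\e^{-x/2}\dd x\ll n_K\ell.
\]
Finally, as $h\ge0$,
\[
|Z(t)|\le\sum_{\gamma_\reg}h(\gamma_\reg)=E(0)-\psi_{\eta,K}(1,\delta)+\LL_g(\tfrac12)\ll n_K\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:variance}
For every character $\chi$ of $G$,
\[
\sum_{\gamma_\chi}h(\gamma_\chi)^2=\delta\big(\chi(1)(\alpha\ell+\beta)+\alpha\log\ff(\chi)\big)+O(\chi(1)\delta^2).
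\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:weil} to $F=g*g$, for which $\LL_F=\LL_g^2$ and $F(u),\delta F'(u)\ll\delta\e^{-\kappa|u|/(2\delta)}$. By \eqref{eq:small}, our sum is $A_\chi(F)+O(\chi(1)\delta^2)$. Insert $F(u)=\frac1{2\pi}\int_\R h(r)^2\cos(ru)\dd r$ in the definition of $A_\chi(F)$. The double integral has a nonnegative integrand, so \eqref{eq:gauss} and then \eqref{eq:stirling} give
\[
A_\chi(F)=\frac1{2\pi}\int_\R h(r)^2\omega_\chi(ir)\dd r=\frac1{2\pi}\int_\R h(r)^2\Big(\log\ff(\chi)+\chi(1)\log\frac{|r|}{2\pi}\Big)\dd r+O(\chi(1)\delta^2).
\]
The substitution $r=2\pi\xi/\delta$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The lower bound comes from the following elementary lemma, proved in Section \ref{sec:pairs}.

\begin{lemma}\label{lem:pairs}
Let $(\gamma_j)$ be any sequence of real numbers, with repetitions allowed, and let $(a_j)$ be a summable sequence of nonnegative numbers, not all zero. Put $f(t):=\sum_ja_j(\e^{i\gamma_jt}+\e^{-i\gamma_jt})$ and $s_k:=\sum_ja_j^k$. Then $\langle f^n\rangle\ge0$ for all $n\ge1$, and for all $m\ge1$,
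\[
\langle f^{2m}\rangle\ge\mu_{2m}(2s_2)^m\Big(1-\binom m2\frac{s_4}{s_2^2}\Big).
\]
\end{lemma}

List as $(\chi_j,\gamma_j)$ the pairs $(\chi,\gamma_\chi)$ with $\chi\in\Irr(G)$ and $\gamma_\chi>0$, repeating each according to the order of the zero of $L(s,\chi)$. Put $a_j:=\chi_j(1)h(\gamma_j)$. By \eqref{eq:factor} and the symmetry of the zeroes of $\zeta_K$, the function $f$ of Lemma \ref{lem:pairs} is then $Z$. We define $V:=2s_2$. The symmetry $(\chi,\gamma)\mapsto(\bar\chi,-\gamma)$ shows that
\[
V=\sum_{\chi\in\Irr(G)}\chi(1)^2\sum_{\gamma_\chi}h(\gamma_\chi)^2-h(0)^2z_3,
\]
so Lemma \ref{lem:variance} gives the expansion in \eqref{eq:V}. Since $\alpha>0$, $0\le q_3\le2\lambda_3\ell$ and $z_3\ll\lambda_3\ell$, we get $V\asymp\lambda_3\delta\ell$ once $\delta_\eta$ is small enough. The same lemma, with $h\ll\delta$ and \eqref{eq:small}, gives
\begin{equation}\label{eq:s4}
s_4\ll\delta^2\sum_{\chi\in\Irr(G)}\chi(1)^4\sum_{\gamma_\chi}h(\gamma_\chi)^2\ll\lambda_5\delta^3\ell,\qquad\text{so}\qquad\frac{s_4}{s_2^2}\ll\frac\delta\ell\frac{\lambda_5}{\lambda_3^2}.
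\end{equation}

By Lemma \ref{lem:remainder}, both $\|E\|$ and $\sup|Z|$ are at most some $B\ll n_K\ell$. Thus $|(Z-E)^n-Z^n|\le n(2B)^{n-1}|E|$ on $[0,\infty)$, and $\langle|E|\rangle\ll_\Phi\delta B/\log X$. Therefore
\[
(-1)^nM_{n,K}(X,\delta;\eta,\Phi)=\langle(Z-E)^n\rangle=\langle Z^n\rangle+O_\Phi\Big(\frac{\delta(4B)^n}{\log X}\Big).
\]
Lemma \ref{lem:pairs} and \eqref{eq:s4} now give \eqref{eq:main}, for odd and even $n$ alike. \qed

\begin{proof}[Proof of Corollary \ref{cor:BK}]
Set $V_0:=V-(\alpha\delta-\widehat\eta(0)^2\delta^2)z_3$, which has the stated expansion. If $c_\eta$ is large and $\delta'_\eta$ is small, then $V/2\le V_0\le V$ by \eqref{eq:V} and \eqref{eq:z}. So \eqref{eq:main} holds with $V_0$ in place of $V$, and $\lambda_3\delta\ell\ll V_0$. The error term takes the required form because
\[
\delta(n_K\ell)^n=(\lambda_3\delta\ell)^{n/2}(n_K^2\ell/\lambda_3)^{n/2}\delta^{1-n/2}.
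\]
The asymptotic bound under \eqref{eq:range} follows, as $\lambda_5\le\lambda_3^2$. For fixed $K$, condition \eqref{eq:range} reads $\ell^m\delta^{1-m}=o(\log X)$. When $m=1$ this is the stated hypothesis. When $m\ge2$ it follows from \eqref{eq:rangeBK}, which forces $\ell\ll\log\log X$.
\end{proof}

\begin{remark}
The following examples, which play no part in the proof, justify the conventions of the introduction.

(i) The condition $\ell=o(\lambda_3\log X)$ does not suffice for $m=1$ if $K$ varies. Fix $X$ and compactly supported $\eta$ and $\Phi$. Take $K=\Q(\e^{2\pi i/p})$ and $\delta=p^{-c}$, with $c$ a large constant and $p\to\infty$ prime, so that the condition holds. All prime ideals have norm at least $p$, so $\psi_{\eta,K}$ vanishes in the range of integration. As $z(\reg)\ll p\log p$, we get $M_{2,K}\ll_{X,\Phi}(\delta p\log p)^2=o(V_0)$.

(ii) The bound for $n=1$ can fail for the unbounded weight $\Phi(t)=|t|^{\varepsilon-1}\e^{-|t|}$, which meets the other requirements. Fix $K$ with $\zeta_K(\frac12)=0$ (see \cite{A}), and fix a small $\delta$. The central zero has even order, so $D(0)=\delta\widehat\eta(0)(z(\reg)-1)+O_K(\delta^2)>0$. The function $D=E-Z$ is Lipschitz on $[0,1]$ and has a bounded primitive on $[0,\infty)$. Hence $\Gamma(\varepsilon)(\log X)^\varepsilon M_{1,K}=D(0)/\varepsilon+O_{K,\delta}(1)$ for $X\ge\e$. For small $\varepsilon$, this rules out $M_{1,K}\le O(1/\log X)$.
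\end{remark}

\section{Proof of Lemma \ref{lem:pairs}}\label{sec:pairs}

Expanding the power and taking real parts, we have
\[
\langle f^n\rangle=\sum_{j_1,\dots,j_n}\ \sum_{\sigma_1,\dots,\sigma_n\in\{\pm1\}}a_{j_1}\cdots a_{j_n}\big\langle\cos\big((\sigma_1\gamma_{j_1}+\dots+\sigma_n\gamma_{j_n})t\big)\big\rangle.
\]
Since $\langle\cos(yt)\rangle=\widehat\Phi\big(\frac{y\log X}{2\pi}\big)/\widehat\Phi(0)$, every term is nonnegative. This proves the first claim.

Let $n=2m$. For each set $S$ of $m$ indices, keep the $(2m)!$ terms in which $(j_1,\sigma_1),\dots,(j_{2m},\sigma_{2m})$ is an ordering of $S\times\{\pm1\}$. Each of them equals $\prod_{j\in S}a_j^2$, and different sets give different terms. Hence
\[
\langle f^{2m}\rangle\ge\frac{(2m)!}{m!}\sum_{j_1,\dots,j_m\text{ distinct}}a_{j_1}^2\cdots a_{j_m}^2\ge\frac{(2m)!}{m!}\Big(s_2^m-\binom m2s_4s_2^{m-2}\Big).
\]
The last step holds because the unrestricted sum is $s_2^m$, while for each $b<c$ the tuples with $j_b=j_c$ contribute $s_4s_2^{m-2}$. As $(2m)!/m!=2^m\mu_{2m}$, the lemma follows. \qed

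\end{document}
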